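# The Gamarnik–Katz formulas for pressure and surface pressure by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Katz expressed the pressure and the surface pressure of a strongly mixing spin system on $\mathbb Z^d$ through one-site conditional probabilities. We prove both formulas from first principles in under a page. The surface formula follows by peeling a box into shells and applying dominated convergence to the depth of the shell. The proof needs no logarithmic boundary layer and no mixing rate in half-spaces, and a summable rate in the bulk suffices.

## 1. Known results and what is new

The main theorem of Gamarnik and Katz [GK, Theorem 1] concerns nearest-neighbour models with a spin compatible with all spins. It has two parts.

- Under strong spatial mixing (SSM), the pressure is given by one conditional probability.
- Under exponential SSM, the surface pressure of a box is given by a convergent series of conditional probabilities in half-spaces.

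The first part was generalized by Marcus and Pavlov [MP], by Adams, Briceño, Marcus and Pavlov [ABMP], and by Briceño [B1, B2, B3]. These works concern the bulk pressure.

For the second part, the only proof I know is the original one. It introduces a boundary layer of width $C\log n$ and splits the box into a core, layers along the faces, and a remainder along the edges. It approximates each core term and each face term to within $O(n^{-\gamma C})$, counts the remainder, tunes $C$, and restores the tail of the series. Michelen and Perkins [MiP] prove analogues for repulsive point processes, also under exponential mixing, with a layer of width $\log^2 n$.

We keep two ideas from [GK]: the chain rule, and the observation that a site near a face sees a half-space. Our argument for the bulk formula is a condensed form of theirs. The nesting property in Section 2 is standard and is also used in [MP].

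**The new step** concerns the surface formula, which takes up most of the original proof. We hold the depth of a shell fixed. We *bound* its contribution by comparison with the whole lattice, and use half-spaces only to *identify its limit*. This has three effects.

1. There is no cutoff depending on $n$. The edge estimate, the choice of $C$, the error bookkeeping and the tail estimate all disappear.
2. Exponential mixing is weakened to summable mixing, at one site and for one conditioning.
3. No rate is needed in half-spaces. The proof in [GK] uses an exponential rate there, which does not follow from SSM on $\mathbb Z^d$ (see the Appendix).

Sections 2 and 3 contain the whole proof. Section 4 is a by-product that sums the series for models such as the hard-core model. The Appendix explains how the statement printed in [GK] must be read.

## 2. Setting and statement

Let $\chi$ be a finite set of spins, $H:\chi^2\to\mathbb R\cup\{\infty\}$ a symmetric interaction, and $h:\chi\to\mathbb R$ a field. As in [GK], assume there is a spin $*$ with $H(*,s)<\infty$ for all $s$. For finite $\Lambda\subset\mathbb Z^d$ with edge set $E(\Lambda)$, put

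$$Z_\Lambda=\sum_{\sigma\in\chi^\Lambda}\exp\Big(-\sum_{uv\in E(\Lambda)}H(\sigma_u,\sigma_v)-\sum_{v\in\Lambda}h(\sigma_v)\Big),$$

and let $\mathbb P_\Lambda$ be the corresponding Gibbs distribution. Let $B_r=\{u:\|u\|_1\le r\}$. Write $u\succ v$ if the last nonzero coordinate of $u-v$ is positive.

**The conditional probabilities.** Let $0\in D\subseteq\mathbb Z^d$ and $r\ge1$. In the model on the graph induced by $D$, freeze every site $u\succ0$ to $*$. Freeze the other sites with $\|u\|_1\ge r$ to arbitrary spins $\eta$. Let $p_r(D,\eta)$ be the probability that $\sigma_0=*$ in the finite system that remains.

Given any spins on its neighbours, a site takes the value $*$ with positive probability. There are finitely many cases, so this probability is at least $e^{-M}$ for a constant $M$. Put $I_0(D)=[0,M]$, and for $r\ge1$ let $I_r(D)$ be the smallest interval containing $-\log p_r(D,\eta)$ for all $\eta$. These intervals are:

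- *local*: $I_r(D)$ depends only on $D\cap B_r$, since interactions have range one;
- *nested*: $I_{r+1}(D)\subseteq I_r(D)$, since conditioning on the spins at distance $r$ writes $p_{r+1}(D,\eta)$ as an average of numbers $p_r(D,\eta')$.

If they shrink to a point, we call that point

$$f(D)=-\log\mathbb P_D(\sigma_0=*\mid\sigma_u=*\text{ for all }u\in D,\ u\succ0).$$

Otherwise this conditional probability depends on the boundary condition at infinity and is undefined. For finite $D$ it is always defined, and is the elementary conditional probability.

**Mixing.** Put $\varepsilon_r=|I_r(\mathbb Z^d)|$. SSM, as in [GK, Definition 1], says the following. For finite $X\subset\mathbb Z^d$, and with the spins of any set $Y$ frozen, the spins at distance $r$ from $X$ change the probability of a configuration on $X$ by at most $R(r)$, where $R(r)\to0$.

Taking $X=\{0\}$ and $Y=\{u\succ0\}$ gives $\varepsilon_r\le e^MR(r)$ for $r\ge1$. So SSM implies $\varepsilon_r\to0$, and exponential SSM implies $\sum_r\varepsilon_r<\infty$.

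**Shapes.** A sequence of finite sets $\Lambda_n$ is *van Hove* if, for each $r$, the fraction of $v\in\Lambda_n$ with $v+B_r\subseteq\Lambda_n$ tends to $1$. Growing balls and boxes are examples. For $a\in\mathbb R_{>0}^d$ put

$$A_j=\prod_{i\ne j}2a_i,\qquad A=\sum_{j=1}^dA_j,\qquad D^\pm_{j,k}=\{u\in\mathbb Z^d:\pm u_j\le k\}.$$

> **Theorem.**
>
> **(a)** If $\varepsilon_r\to0$, then along every van Hove sequence
> $$\frac{\log Z_{\Lambda_n}}{|\Lambda_n|}\longrightarrow \mathcal P:=f(\mathbb Z^d)-dH(*,*)-h(*).$$
>
> **(b)** If $\sum_r\varepsilon_r<\infty$ and $\Lambda_n=\mathbb Z^d\cap\prod_j[-a_jn,a_jn]$, then
> $$\frac{\log Z_{\Lambda_n}-\mathcal P|\Lambda_n|}{An^{d-1}}\longrightarrow H(*,*)+\sum_{j=1}^d\frac{A_j}{A}\sum_{k=0}^\infty\Big(f(D^+_{j,k})+f(D^-_{j,k})-2f(\mathbb Z^d)\Big)$$
> whenever the individual terms on the right are defined. The series converge absolutely.

This is [GK, Theorem 1] under weaker mixing hypotheses, with two misprints corrected (see the Appendix).

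The formula in [GK] also presupposes that its terms are defined. They are defined if SSM is understood to include half-spaces, which is how [GK] use it. They are also defined under SSM on $\mathbb Z^d$ alone when $H(*,\cdot)$ is constant, as in the hard-core model. In that case deleting a site has the same effect as freezing it to $*$, so SSM applies with $Y=\{u\succ0\}\cup D^c$.

## 3. Proof

Put $g(D)=f(D)-f(\mathbb Z^d)$. Let $N(\Lambda)=d|\Lambda|-|E(\Lambda)|$, which is half the number of edges leaving $\Lambda$.

**An identity.** Compute the probability that all spins in $\Lambda$ equal $*$, first from the definition and then by the chain rule in decreasing order:

$$Z_\Lambda^{-1}e^{-|E(\Lambda)|H(*,*)-|\Lambda|h(*)}=\prod_{v\in\Lambda}e^{-f(\Lambda-v)}.$$

Taking logarithms gives

$$\log Z_\Lambda-\mathcal P|\Lambda|=N(\Lambda)H(*,*)+\sum_{v\in\Lambda}g(\Lambda-v).\tag{1}$$

**Averaging.** Let $V_n\subseteq\Lambda_n$. Say that $V_n$ *sees* $D$ if, for each $r$, the fraction of $v\in V_n$ with $(\Lambda_n-v)\cap B_r=D\cap B_r$ tends to $1$. If so, and $f(D)$ is defined, then

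$$\frac1{|V_n|}\sum_{v\in V_n}g(\Lambda_n-v)\longrightarrow g(D).\tag{2}$$

Indeed, for such $v$ both $f(\Lambda_n-v)$ and $f(D)$ lie in $I_r(D)$, and for the other $v$ both lie in $[0,M]$. So the error in (2) is at most $|I_r(D)|+o(1)$ for every $r$.

**Proof of (a).** The set $\Lambda_n$ sees $\mathbb Z^d$, we have $g(\mathbb Z^d)=0$, and $N(\Lambda_n)=o(|\Lambda_n|)$. By (2), the right side of (1) is $o(|\Lambda_n|)$. $\square$

**Proof of (b).** Here $N_n:=N(\Lambda_n)\sim An^{d-1}$. Peel the box into shells $S_{n,0},S_{n,1},\dots$, where $S_{n,k}$ consists of the sites at distance $k+1$ from the complement. By (1),

$$\frac{\log Z_{\Lambda_n}-\mathcal P|\Lambda_n|}{N_n}=H(*,*)+\sum_{k\ge0}T_{n,k},\qquad T_{n,k}=\frac1{N_n}\sum_{v\in S_{n,k}}g(\Lambda_n-v).$$

*Domination.* If $B_k\subseteq D$, then $f(D)$ and $f(\mathbb Z^d)$ both lie in $I_k(\mathbb Z^d)$, so $|g(D)|\le\varepsilon_k$. For $D=D^\pm_{j,k}$ this proves absolute convergence of the series. The bound also applies to $D=\Lambda_n-v$ with $v\in S_{n,k}$. Each such $v$ lies $k$ steps straight behind an edge leaving the box, so $|S_{n,k}|\le2N_n$. Hence

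$$|T_{n,k}|\le2\varepsilon_k\qquad\text{for all }n,k.$$

*Limit.* Fix $k$ and split $S_{n,k}$ into its $2d$ faces, assigning shared sites arbitrarily. The face with outer normal $\pm e_j$ has $(1+o(1))A_jn^{d-1}$ sites and sees $D^\pm_{j,k}$. By (2),

$$T_{n,k}\longrightarrow\sum_{j=1}^d\frac{A_j}A\big(g(D^+_{j,k})+g(D^-_{j,k})\big).$$

Since $\sum_k\varepsilon_k<\infty$, dominated convergence in $k$ finishes the proof. $\square$

## 4. A by-product: summing the series

When $*$ acts as an empty site, the surface pressure has a closed form that needs no mixing rate. Cutting a large box into smaller ones is a classical way to study wall free energies [FC], but I have not found the following formula in the literature.

> **Proposition.** Suppose that $H(*,\cdot)=0$ and that SSM holds at any rate. Put $p=e^{-f(\mathbb Z^d)}$ and
> $$q=\mathbb P(\sigma_0=*\mid\sigma_u=*\text{ for all }u\succ0\text{ with }u_d=0).$$
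> Then $(\log Z_\Lambda-\mathcal P|\Lambda|)/N(\Lambda)\to\log(q/p)$ as the shortest side of the box $\Lambda$ tends to infinity.

*Proof.* Adding a constant to $h$ changes neither side. So assume $h(*)=0$, which gives $\mathcal P=-\log p$. Let $\Lambda$ have $L_j$ sites in direction $j$. Put $L=\min_jL_j$ and $K=\prod_j(L_j+1)$.

In the box $Q=\mathbb Z^d\cap\prod_j[0,m(L_j+1))$, let $\Gamma$ be the union of the hyperplanes $v_j\equiv0\pmod{L_j+1}$ over all $j$. Then $|\Gamma|=m^d(K-|\Lambda|)$, and $Q\setminus\Gamma$ consists of $m^d$ nonadjacent copies of $\Lambda$. Thus

$$(Z_\Lambda)^{m^d}=Z_Q\,\mathbb P_Q(\sigma\equiv *\text{ on }\Gamma).$$

Expand the probability by the chain rule on $\Gamma$ in decreasing order. All factors lie in $[e^{-M},1]$.

Fix $r<L$. If $v+B_r$ lies in $Q$ and meets only one of the hyperplanes, then by SSM the factor at $v$ is within $R(r)$ of $q$. The direction of the hyperplane does not matter, since the model is invariant under permutations of the coordinates. The remaining sites form a fraction $O(r/L+1/m)$ of $\Gamma$.

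Take logarithms, divide by $m^d$, and let $m\to\infty$. Part (a) gives

$$\log Z_\Lambda=K\mathcal P+(K-|\Lambda|)\big(\log q+O(R(r)+r/L)\big).$$

Subtract $\mathcal P|\Lambda|$ and divide by $N(\Lambda)$. Let $L\to\infty$, so that $K-|\Lambda|\sim N(\Lambda)$, and then let $r\to\infty$. $\square$

## Appendix. The statement printed in [GK]

Nothing here is used in the proofs above. The remarks refer to the arXiv text of July 2008, where $D^+_{j,k}$ and $D^-_{j,k}$ appear in the theorem as $\mathbb Z^d_{j,k,+}$ and $\mathbb Z^d_{j,-k,-}$.

**The sign.** The printed surface formula begins with $-H(*,*)$. The computation in its proof gives $+H(*,*)$, as does ours. The one-spin model confirms this sign: there $f\equiv0$ and $\log Z_\Lambda-\mathcal P|\Lambda|=N(\Lambda)H(*,*)$.

**The volume term.** The printed definition of surface pressure subtracts $\mathcal Pn^d\prod_i2a_i$. The proof in [GK] subtracts $\mathcal P|\Lambda_n|$, as we do. For integer $a$, the printed normalization just adds $\mathcal P$ to the limit. For other $a$ it can destroy convergence: take two spins, $H=h=0$, $d=1$ and $a=1/2$.

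**The half-space terms.** Exponential SSM on $\mathbb Z^d$ does not by itself make these terms defined, so the proviso in (b) cannot be removed. Take $d=3$, $\chi=\{0,1\}$, $*=0$, and

$$H(0,0)=h(0)=0,\quad H(0,1)=t,\quad H(1,1)=\infty,\quad h(1)=-5t-\log\lambda.$$

Occupied sites (spin $1$) form an independent set, and an occupied site of degree $\Delta$ has weight $\lambda e^{(5-\Delta)t}$. On $\mathbb Z^3$ this is the hard-core model with activity $\lambda e^{-t}$. It has exponential SSM once $\lambda e^{-t}<5^5/4^6$ [W], which we arrange by taking $t$ large.

In $D=D^-_{3,0}=\{u_3\ge0\}$, all sites with $u_3>0$ are frozen. What remains is the hard-core model with activity $\lambda$ on $G=\{u\in\mathbb Z^2:u\preceq0\}$. We show that $f(D)$ is undefined for large $\lambda$, by adapting Dobrushin's shift argument [D].

Call $u\in\mathbb Z^2$ black if $\|u\|_1\equiv r\pmod2$, and white otherwise. Let $\eta$ occupy exactly the black sites of $G$ with $\|u\|_1\ge r$. Regard sites outside $G$ as vacant.

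Suppose a white site $x$ is occupied. Take the set of occupied white sites together with their neighbours in $\mathbb Z^2$. Let $W\subseteq B_{r-2}$ be its component containing $x$, with holes filled. Every edge leaving $W$ goes from a vacant black site to a vacant white site. So every maximal horizontal or vertical run in $W$ has black ends. There are therefore $m$ runs in each direction, where $m\ge3$ is the excess of black over white sites in $W$. The contour around $W$ has length $4m$.

Shift the particles in $W$ one step left. They stay in $W\cap G$. Then occupy every right end of a horizontal run that lies in $G$. The result is an independent set, because all right ends are black and both ends of each edge leaving $W$ were vacant.

The sites of $W\setminus G$ are black and lie directly on top of $G$, in at most $m$ consecutive columns. There are at most $m/2+1$ of them, so we have added at least $m/2-1\ge m/6$ particles. For given $W$ the map is injective. Counting contours around $x$, for $\lambda\ge1$ we get

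$$\mathbb P(x\text{ is occupied})\le\delta:=\sum_{m\ge3}4m\,3^{4m}\lambda^{-m/6},$$

and $\delta\to0$ as $\lambda\to\infty$.

For odd $r$ the origin is white, so $p_r(D,\eta)\ge1-\delta$. For even $r$ its two neighbours in $G$ are white, so $p_r(D,\eta)\le2\delta+1/(1+\lambda)$. For large $\lambda$, the nested intervals $I_r(D)$ therefore do not shrink to a point.
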